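\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\genvert[2]{\genfrac{|}{|}{0pt}{}{#1}{#2}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\NN{\mathbb{N}}
\newcommand\dd{{\rm d}}
\newcommand\ee{{\rm e}}
\DeclareMathOperator\Gal{Gal}

\begin{document}

\begin{frontmatter}
\title{Triangular recurrences with closed-form generating functions:
a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
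\begin{abstract}
The exponential generating function (EGF) of a number triangle of
Graham--Knuth--Patashnik type has a known implicit representation,
which Maier made explicit in three parametric cases.  All closed-form
cases are determined here, the six parameters being arbitrary complex
numbers.  The EGF can be written with exponentials and logarithms, or
by quadratures, only in Maier's three cases and in exactly eight
sporadic ones.  Allowing algebraic functions adds one infinite family.
Allowing solutions of arbitrary linear differential equations adds
nothing more, and allowing abelian functions adds exactly four
elliptic cases.  The triangles with D-finite or algebraic EGF's are
also determined.  The proofs use differential Galois theory and the
monodromy of a family of Belyi maps.  Lastly, Maier's single-sum
formula for generalized Eulerian numbers is extended to a formula of
finite rank, which covers the new algebraic cases.
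\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Notation}

A GKP triangle is an array $\genvert nk$, $0\le k\le n$, taken to
vanish outside this range, which is generated from $\genvert00=1$ by
\begin{equation}
\label{eq:gkp}
\genvert{n+1}{k+1}=[\alpha n+\beta(k+1)+\gamma]\genvert n{k+1}
+[\alpha'n+\beta'k+\gamma']\genvert nk .
\end{equation}
The six parameters are arbitrary complex numbers.  The study of such
arrays was posed as a research problem by Graham, Knuth, and Patashnik
\cite[Problem~6.94]{GKP}.  The conventions used here are those of
Maier~\cite{Maier}.  The row polynomials and the exponential generating
function (EGF) are
\[
G_n(t)=\sum_{k=0}^n\genvert nk t^k,\qquad
G(t,z)=\sum_{n=0}^\infty G_n(t)\frac{z^n}{n!},
\]
and the parameters are collected in the polynomials
\[
\cA(x)=\alpha+\alpha'x,\qquad \cB(x)=x(\beta+\beta'x),\qquad
\cC(x)=\gamma+\gamma'x .
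\]
When $\beta\beta'\ne0$, Maier's symmetric parameters are
\begin{equation}
\begin{aligned}
(r_0,r_1,r_\infty)&=(-\alpha/\beta,\ \alpha/\beta-\alpha'/\beta',\
1+\alpha'/\beta'),\\
(g_0,g_1,g_\infty)&=(\gamma/\beta,\ \gamma'/\beta'-\gamma/\beta,\
-\gamma'/\beta'),
\end{aligned}
\end{equation}
with respective sums $1$ and $0$.  The multiset
$\{r_0,r_1,r_\infty\}$ is denoted by~$\mathbf r$.  Also,
$\NN=\{0,1,2,\dots\}$ and
$(x)^{\underline n,a}=x(x-a)\dotsm[x-(n-1)a]$.  An overdot signifies
differentiation with respect to~$z$.

\subsection{Context and overview}

The method of characteristics determines $G(t,z)$ implicitly
\cite{Wilf,Barbero}.  When $\beta\beta'\ne0$, Maier
\cite[Theorem~3.2]{Maier} put the result in a symmetric form based on
the Gauss function~${}_2F_1$.  He solved the implicit equation in the
following three cases, which he called Stirling--Eulerian, Narayana,
and secant--tangent.
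\begin{itemize}
\item[(A)] $\alpha'(\alpha+\beta)(\alpha\beta'-\alpha'\beta-\beta\beta')=0$.
If $\beta\beta'\ne0$, this says that some $r_i$ equals~$1$.
\item[(B)] $\mathbf r=\{-\frac12,-\frac12,2\}$.
\item[(C)] $\mathbf r=\{\frac12,\frac12,0\}$.
\end{itemize}
These are sufficient conditions, and no converse seems to have been
proved.  It will be shown that the full answer involves three more
cases: a sporadic, a rational, and an elliptic one.  Like (B) and~(C),
each includes the condition $\beta\beta'\ne0$.
\begin{itemize}
\item[(S)] $\mathbf r$ is one of the eight multisets
\begin{gather*}
\{2,-3,2\},\quad \{\tfrac12,-\tfrac32,2\},\quad
\{-\tfrac13,-\tfrac23,2\},\quad \{3,-4,2\},\\
\{\tfrac13,-\tfrac43,2\},\quad \{-\tfrac14,-\tfrac34,2\},\quad
\{-\tfrac12,-\tfrac32,3\},\quad \{-\tfrac32,-\tfrac32,4\}.
\end{gather*}
\item[(R)] The $r_i$ are rational, and either two of them are positive
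integers, or one is a positive integer and the other two are not
integers.  This case contains (B) and~(S).
\item[(E)] $\mathbf r$ is $\{\frac13,\frac13,\frac13\}$,
$\{\frac12,\frac14,\frac14\}$, $\{\frac12,\frac13,\frac16\}$, or
$\{\frac23,\frac16,\frac16\}$.
\end{itemize}
The main result is Theorem~\ref{thm:main}.  Apart from the trivial
triangle with $G\equiv1$, the EGF can be written with exponentials and
logarithms precisely in cases (A), (B), (C), and~(S).  It is elementary
precisely in cases (A), (C), and~(R).  Outside these three cases it
cannot be built even from solutions of linear differential equations,
such as hypergeometric or Bessel functions.  If abelian functions are
admitted too, only (E) is gained.

Much of the sufficiency is known.  The algebraicity behind case (R) is
essentially noted in \cite[\S3.3]{Maier}, although triples such as
$\{3,-1,-1\}$, which produce a logarithm, must be excluded.  In work on
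Lotka--Volterra systems, Maier \cite[\S2]{MaierLV} listed elementary,
algebraic, and elliptic inverses of incomplete beta functions,
including the first three triples of~(E).  Flajolet, Gabarr\'o, and
Pekari \cite{FGP} classified the elliptic models within a class of
balanced urns, whose histories satisfy recurrences of the same kind.
What is new here is the necessity of the conditions, and the
determination of~(S).

When the $r_i$ are rational, the characteristics satisfy an autonomous
first-order algebraic differential equation.  Closed-form solutions of
such equations are governed by theorems of Singer \cite{Singer},
Srinivasan \cite{Srinivasan}, and Kumbhakar, Roy, and Srinivasan
\cite{KRS}.  For general parameters a second-order equation is needed.
Proposition~\ref{prop:criterion} extends to it the idea of reducing to
a one-dimensional differential Galois group.  The rational functions
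that lead to (S) are Belyi maps of weighted trees, whose primitive
monodromy groups were studied by Adrianov and Zvonkin~\cite{AZ}.  Only
solvability matters here, and it is decided by an elementary argument
in the manner of Ritt~\cite{Ritt}.

Section~\ref{sec:gf} defines the classes of closed forms and states the
classification, which is proved in Sections
\ref{sec:galois}--\ref{sec:radicals}.  D-finite and algebraic EGF's are
treated in Section~\ref{sec:dfinite}, and formulas for the elements
$\genvert nk$ in Section~\ref{sec:elements}.

\section{Generating functions and closed forms}
\label{sec:gf}

\subsection{Characteristics}

The recurrence (\ref{eq:gkp}) is equivalent to
$G_{n+1}=(n\cA+\cC)G_n+\cB G_n'$.  Fix $t\in\CC$, and define $s,u,G$ as
functions of $z$ near~$0$ by
\begin{equation}
\label{eq:system}
\dot s=u\,\cB(s),\qquad \dot u=u^2\cA(s),\qquad \dot G=u\,\cC(s)G,
\end{equation}
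with initial values $t,1,1$.  By induction,
\begin{equation}
\label{eq:nth}
\partial_z^nG=u^nG_n(s)\,G .
\end{equation}
Setting $z=0$ shows that $G$ is the EGF.

If $\cC\equiv0$ then $G\equiv1$.  If $\cB(t)=0$ then $s\equiv t$, and
$G$ equals $[1-\cA(t)z]^{-\cC(t)/\cA(t)}$, or $\ee^{\cC(t)z}$ when
$\cA(t)=0$.  This disposes of all triangles with $\beta=\beta'=0$.
Through Section~\ref{sec:dfinite} it will be assumed that
\begin{equation}
\label{eq:standing}
(\gamma,\gamma')\ne(0,0),\qquad \cB(t)\ne0 .
\end{equation}
Then $s$ is not constant.  Choose nonzero functions $F,H,\Phi$ of~$x$,
near $x=t$, with
\[
F'/F=\cC/\cB,\qquad H'/H=\cA/\cB,\qquad \Phi'=1/(H\cB).
\]
Integrating (\ref{eq:system}) gives $u=H(s)/H(t)$ and the known
implicit representation
\begin{equation}
\label{eq:implicit}
G=F(s)/F(t),\qquad \Phi(s)=\Phi(t)+z/H(t).
\end{equation}
Eliminating $u$ instead gives
\begin{equation}
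\label{eq:second}
\ddot s=\rho(s)\,\dot s^2,\qquad
\rho=(\cA+\cB')/\cB=-\Phi''/\Phi' .
\end{equation}

Three operations act on GKP triangles
\cite[Theorems 2.4 and~3.1]{Maier}, \cite[\S1]{Barbero}.
\begin{itemize}
\item The vectors $(\alpha,\beta,\gamma)$ and $(\alpha',\beta',\gamma')$
can be multiplied by independent nonzero constants.
\item The rows can be reflected, which replaces the parameters by
$(\alpha'+\beta',-\beta',\gamma';\,\alpha+\beta,-\beta,\gamma)$.
\item When $(\beta,\beta')=(1,-1)$, the pairs $(r_i,g_i)$ can be permuted.
\end{itemize}
Triangles related by these operations will be called \emph{equivalent}.
Each operation replaces $G(t,z)$ by $G(\mu(t),\nu(t)z)$, where $\mu$ is
a M\"obius transformation, and $\nu(t)\ne0$ under (\ref{eq:standing}).
Each preserves (\ref{eq:standing}) and the six cases of the
introduction.  One may therefore pass to one of two normal forms:
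\begin{align*}
\text{(I)}&\quad(\beta,\beta')=(1,-1), & F&=x^{g_0}(1-x)^{g_1}, &
\Phi'&=x^{r_0-1}(1-x)^{r_1-1};\\
\text{(II)}&\quad(\beta,\beta')=(1,0), & F&=x^{\gamma}\ee^{\gamma'x}, &
\Phi'&=x^{-\alpha-1}\ee^{-\alpha'x}.
\end{align*}
In form (I), a M\"obius transformation that permutes $0,1,\infty$
permutes the $r_i$ in $\dd\Phi$, up to a constant factor.  In form
(II), case (A) is the condition $\alpha'(\alpha+1)=0$.  In either form,
a case-(A) triangle is equivalent to one with $\alpha'=0$.

\begin{lemma}
\label{lem:recover}
Let $w=\dot G/G$.  Either $s$ has degree at most $2$ over
$\CC(w,\dot w)$, or the triangle is equivalent to one with
$\alpha'=\gamma'=0$, and so belongs to case {\rm(A)}.
\end{lemma}

\begin{proof}
By (\ref{eq:system}), $w=u\,\cC(s)\ne0$ and
\[
\dot w/w^2=(\cA\cC+\gamma'\cB)(s)/\cC(s)^2 .
\]
This rational function of $s$ has degree at most~$2$, so the first
alternative holds unless $\cA\cC+\gamma'\cB=\lambda\cC^2$ for a
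constant~$\lambda$.  Suppose that this identity holds.

If $\gamma'=0$, then $\cA$ is constant and $\alpha'=0$.  If $\gamma=0$,
dividing by $\cC$ and setting $x=0$ gives $\alpha+\beta=0$, and the
reflected triangle has $\alpha'=\gamma'=0$.  If $\gamma\gamma'\ne0$,
then $\cC$ divides $\cB$ and is proportional to $\beta+\beta'x$.  In
form (I) this says that $g_1=0$, and dividing by $\cC$ and setting
$x=1$ gives $r_1=1$.  Interchanging $(r_1,g_1)$ with
$(r_\infty,g_\infty)$ then produces $\alpha'=\gamma'=0$.
\end{proof}

\subsection{The classification}

\begin{definition}
Consider towers $\CC(z)=K_0\subset K_1\subset\dots\subset K_m$ of
differential fields of meromorphic functions on a disk.  A function
that lies in $K_m$, when restricted to a suitable disk, is
\begin{itemize}
\item \emph{explicit} if each step adjoins the exponential or a
logarithm of an element of the preceding field;
\item \emph{representable by quadratures} if each step adjoins a
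$\theta$ for which $\dot\theta$ or $\dot\theta/\theta$ lies in the
preceding field;
\item \emph{elementary}, resp.\ \emph{Liouvillian}, if finite algebraic
steps are allowed as well in the first, resp.\ second definition;
\item \emph{linear} if each step is a finite algebraic or a
Picard--Vessiot extension, the latter adjoining all solutions of a
linear differential equation over the preceding field;
\item \emph{classical} if each step is a finite algebraic extension or
a strongly normal one in the sense of Kolchin~\cite{Kolchin73}.
\end{itemize}
\end{definition}

Radicals and complex powers are explicit.  Explicit functions are
elementary and representable by quadratures, and functions of either of
these kinds are Liouvillian.  Liouvillian functions are linear, and
linear ones are classical.  The linear class contains the D-finite
functions and is closed under substitution into them.  The classical
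class is closed also under substitution into abelian functions
(see~\cite{Umemura}).  Inverting a transcendental function is not among
the permitted operations, since by (\ref{eq:implicit}) every EGF could
then be expressed.

\begin{theorem}
\label{thm:main}
Let $(\gamma,\gamma')\ne(0,0)$, let $t$ be any complex number with
$\cB(t)\ne0$, and regard $G(t,z)$ as a function of~$z$.  In each of the
following, the three or two listed conditions are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $G$ is explicit; $G$ is representable by quadratures;
one of {\rm(A)}, {\rm(B)}, {\rm(C)}, {\rm(S)} holds.
\item[{\rm(ii)}] $G$ is elementary; $G$ is linear; one of {\rm(A)},
{\rm(C)}, {\rm(R)} holds.
\item[{\rm(iii)}] $G$ is classical; one of {\rm(A)}, {\rm(C)},
{\rm(R)}, {\rm(E)} holds.
\end{enumerate}
\end{theorem}

By (ii), a Liouvillian EGF is always elementary.  The answers do not
depend on $t$, $\gamma$, or~$\gamma'$.  The formulas that prove
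sufficiency in (i) and (ii) are explicit, resp.\ elementary, in $t$ and
$z$ jointly, whereas necessity is proved for each single value of~$t$.

\begin{example}
The second-order Eulerian numbers and the Ward numbers have
$\mathbf r=\{0,2,-1\}$, and the Ramanujan polynomials have
$(\alpha,\beta;\alpha',\beta')=(1,0;1,1)$; see
\cite[Table~1]{Barbero}.  None of their EGF's is classical.  More
generally, no nontrivial EGF with $\mathbf r=\{N,1-N,0\}$,
$N\in\mathbb Z\setminus\{0,1\}$, is classical.  The tree functions used
for this family in \cite{Barbero} therefore cannot be eliminated in
favor of classical functions.
\end{example}

In both normal forms $F$ is explicit.  So by (\ref{eq:implicit}), $G$
belongs to each of the above classes to which $s$ belongs.  Outside
case (A) the converse holds by Lemma~\ref{lem:recover}, as every class
is closed under square roots.  It is therefore $s$ that must be
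studied.

\section{A differential Galois criterion}
\label{sec:galois}

The following facts about a strongly normal extension $E/K$, with field
of constants~$\CC$, will be used.  (See \cite[Chapter~III]{Kolchin53},
\cite[Chapter~VI]{Kolchin73}, and~\cite{Kovacic}.)
\begin{itemize}
\item[(K1)] $\Gal(E/K)$ is an algebraic group whose dimension is the
transcendence degree of $E/K$.  It is affine if $E/K$ is
Picard--Vessiot.  Its Lie algebra consists of the $K$-derivations of
$E$ that commute with~$\partial_z$.
\item[(K2)] Intermediate differential fields $L$ correspond to closed
subgroups, and $E/L$ is strongly normal.  If the subgroup is normal,
then $L/K$ is strongly normal with the quotient as its group.  If $K$
is replaced by its algebraic closure, and $E$ by the compositum, the
extension remains strongly normal and the group is replaced by its
identity component.
\item[(K3)] If $K$ is algebraically closed and the transcendence degree
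is~$1$, then $E$ is algebraic over $K(\theta)$, where
$\dot\theta=\kappa\sqrt{Q(\theta)}$ and $\kappa\in K$.  Here
$Q(\theta)$ is $1$, $\theta^2$, or a complex cubic with distinct roots,
according as the group is additive, multiplicative, or an elliptic
curve.
\end{itemize}

\begin{proposition}
\label{prop:criterion}
Let $\rho\in\CC(x)$, and let $s$ be a nonconstant classical solution of
$\ddot s=\rho(s)\dot s^2$.  Then there are a constant $a$, a
nonconstant algebraic function $\theta(x)$, and a polynomial $Q$ of one
of the kinds in {\rm(K3)}, such that
\begin{equation}
\label{eq:criterion}
R=\sqrt{Q(\theta)}\big/\theta'\qquad\text{satisfies}\qquad R'=\rho R+a .
\end{equation}
If $s$ is linear, $Q(\theta)$ can be taken to be $1$ or $\theta^2$.
\end{proposition}

\begin{proof}
If $s$ is algebraic over $\CC(z)$, let $\theta$ be its inverse
function, and take $Q=1$ and $a=0$.  Then $R(s)=\dot s$, and
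(\ref{eq:criterion}) is the given equation.  Suppose from now on that
$s$ is transcendental.  All fields below are taken inside an algebraic
closure of the top field of a tower containing~$s$.  The derivation
$\partial_z$ extends uniquely to this closure, with no new constants.

\emph{Step 1: linearization.}  Let $\xi$ be a derivation of a
differential field containing $\CC(z,s)$, which kills $\CC(z)$ and
commutes with~$\partial_z$.  Write $\xi s=\ell_\xi\dot s$.  Applying
$\xi$ to the equation gives
\[
\partial_z^2(\ell_\xi\dot s)=\rho'(s)\,\ell_\xi\dot s^3
+2\rho(s)\,\dot s\,\partial_z(\ell_\xi\dot s).
\]
On subtracting $\ell_\xi$ times the $z$-derivative of the equation,
this becomes
$\ddot\ell_\xi\dot s+2\dot\ell_\xi[\ddot s-\rho(s)\dot s^2]=0$.  Hence
$\ell_\xi\in\CC z+\CC$.  If $\eta$ is a second such derivation, then
$\xi\eta s=\ell_\eta\,\partial_z(\ell_\xi\dot s)$, so that
$\ell_{[\xi,\eta]}=\ell_\eta\dot\ell_\xi-\ell_\xi\dot\ell_\eta$.  Thus
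$\xi\mapsto\ell_\xi$ is a homomorphism into the two-dimensional
nonabelian Lie algebra.

\emph{Step 2: reduction to dimension one.}  Let $j\ge1$ be least such
that $s$ is algebraic over~$K_j$.  The extension $K_j/K_{j-1}$ is not
algebraic, so it is strongly normal.  Let $E_0$ be the algebraic
closure of $K_{j-1}$, and let $E=E_0K_j$.  By (K2), $E/E_0$ is strongly
normal with a connected group~$\mathcal G$.  Each $\xi$ in the Lie
algebra $\mathfrak g$ extends uniquely to the algebraic closure of~$E$.
The extension commutes with~$\partial_z$, because the commutator is a
derivation vanishing on~$E$.  So Step~1 applies to it.

Let $L\subset E$ be the differential field generated over $E_0$ by the
coefficients of the monic minimal polynomial of $s$ over~$E$.  By
minimality, $\xi s=0$ if and only if $\xi$ kills these coefficients,
i.e., vanishes on~$L$.  The kernel $\mathfrak n$ of
$\xi\mapsto\ell_\xi$ is therefore the Lie algebra of $\Gal(E/L)$.  As
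$\mathfrak n$ is an ideal and $\mathcal G$ is connected, the identity
component $\mathcal N$ of $\Gal(E/L)$ is normal in~$\mathcal G$.

By Step~1, $\mathcal G/\mathcal N$ either has dimension at most~$1$, or
has dimension $2$ and a one-dimensional commutator subgroup.  By (K2),
the fixed field of $\mathcal N$ is reached from $E_0$ by at most two
strongly normal extensions of transcendence degree~$1$.  This field
contains~$L$, so $s$ is algebraic over it.  Take the extension in which
$s$ first becomes algebraic, and let $K$ be the algebraic closure of
its base.  Then $s\notin K$, and by (K3), $s$ is algebraic over
$K(\theta)$, where $\dot\theta=\kappa\sqrt{Q(\theta)}$.  If $s$ is
linear, all these groups are affine and $Q$ is not cubic.

\emph{Step 3: the equation for $R$.}  The fields $K(s)$ and $K(\theta)$
have the same algebraic closure.  Let $\xi$ be its $K$-derivation with
$\xi\theta=\sqrt{Q(\theta)}$.  The commutator $[\xi,\partial_z]$ kills
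$K$ and~$\theta$, so it vanishes.  By Step~1,
$R:=\xi s=(az+b)\dot s$ with $a,b\in\CC$.  Since $\xi=R\,\dd/\dd s$ and
$\xi\ne0$, one has $R\ne0$.  Moreover,
\[
\xi R=(az+b)\,\partial_z[(az+b)\dot s]=aR+\rho(s)R^2 .
\]
Hence $\dd R/\dd s=\rho(s)R+a$ and
$R\,\dd\theta/\dd s=\sqrt{Q(\theta)}$.

These two relations no longer involve~$\partial_z$.  Let $K'$ be the
field generated over $\QQ$ by $a$ and the coefficients of $\rho$
and~$Q$.  The element $\theta$ is algebraic over $K''(s)$ for some
finitely generated extension $K''\subset K$ of~$K'$.  Embed $K''$ in
$\CC$ over~$K'$, send $s$ to~$x$, and extend to the algebraic closures.
This carries $\dd/\dd s$ to $\dd/\dd x$ and
gives~(\ref{eq:criterion}).
\end{proof}

\section{Elementary and elliptic triangles}
\label{sec:elementary}

Parts (ii) and (iii) of Theorem~\ref{thm:main} will now be proved.

\subsection{Algebraic characteristics}

In form (I), if $r_0\notin-\NN$, one can take
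\begin{equation}
\label{eq:h}
r_0\Phi(x)=x^{r_0}(1-x)^{r_1}h(x),\qquad
h(x)={}_2F_1(r_0+r_1,1;\,1+r_0;\,x),
\end{equation}
as in \cite[Theorem~3.2]{Maier}.  If $r_\infty$ is a positive integer
$N$, then $r_0+r_1=1-N$ and $h$ is a polynomial of degree exactly
$N-1$.

The following observation will be used twice.  At each point
$i\in\{0,1,\infty\}$, the differential $\dd\Phi$ has exponent $r_i-1$
in a local coordinate.
\begin{itemize}
\item[($*$)] If $\Phi/\Phi'$ is rational and $r_i\notin\mathbb Z$, then
$\Phi$ has exponent $r_i$ at~$i$.
\end{itemize}
Indeed, the exponent of $\Phi$ is congruent to $r_i$ modulo~$1$, so it
is nonzero, and differentiation lowers it by exactly~$1$.

\begin{lemma}
\label{lem:algebraic}
The function $\Phi$, or equivalently $s$, is algebraic if and only if
{\rm(R)} holds in form {\rm(I)}, or $\alpha'=0$ and
$\alpha\in\QQ\setminus\{0\}$ in form {\rm(II)}.
\end{lemma}

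\begin{proof}
Form (II) is clear, since $\Phi'$ must be algebraic.  In form (I), if
(R) holds, a permutation makes $r_\infty$ a positive integer with
$r_0\notin-\NN$.  Then (\ref{eq:h}) is algebraic.

Conversely, let $\Phi$ be algebraic.  The $r_i$ are then rational, and
$\dd\Phi$ has no residues.  Suppose that some $r_i$ is a non-positive
integer, say $r_0=-m$.  The residue at $0$ is $\pm\binom{r_1-1}m$, so
$r_1\in\{1,\dots,m\}$.  Then $r_\infty=1+m-r_1$ is a positive integer
too, and (R) holds.  Case (R) also holds if some $r_i$ is an integer
and none is a non-positive one.

Suppose finally that no $r_i$ is an integer.  The function
$\Phi/\Phi'$ is an algebraic solution of $R'=\rho R+1$, and the average
of its conjugates is a rational solution.  So $\Phi'$ has an
antiderivative $x^{r_0}(1-x)^{r_1}P(x)$ with $P$ rational.  The
function $P$ has no poles in $\CC\setminus\{0,1\}$, and by ($*$) none
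at $0$ or~$1$.  At $\infty$, ($*$) gives
$-r_0-r_1-\deg P=r_\infty$.  Thus $P$ is a polynomial of degree $-1$,
which is absurd.
\end{proof}

\subsection{Sufficiency}

In case (A) one can assume that $\alpha'=0$.  With
$\tau=-\alpha^{-1}\log(1-\alpha z)$, the EGF is then
\cite[Theorem~4.1]{Maier}
\[
G=\ee^{\gamma\tau}
\bigl[1-\beta't\,(\ee^{\beta\tau}-1)/\beta\bigr]^{-\gamma'/\beta'},
\]
the limit being taken if $\alpha$, $\beta$, or $\beta'$ vanishes.  This
is explicit.  In case (C), with $(r_0,r_1)=(\frac12,\frac12)$ and
$t=\sin^2\phi$, it is the explicit function \cite[Theorem~3.7]{Maier}
\begin{equation}
\label{eq:C}
G=\left[\frac{\sin(\phi+\kappa z)}{\sin\phi}\right]^{2g_0}
\left[\frac{\cos(\phi+\kappa z)}{\cos\phi}\right]^{2g_1},
\qquad \kappa=\tfrac12\sin\phi\cos\phi .
\end{equation}
In case (R), $s$ is algebraic by Lemma~\ref{lem:algebraic}, so $G$ is
elementary.

In case (E), use the equation $\dot s=\kappa s^{1-r_0}(1-s)^{1-r_1}$,
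which follows from (\ref{eq:implicit}) with a constant $\kappa\ne0$.
If $(r_0,r_1)=(\frac1m,\frac12)$ with $m=3$ or~$4$, then $v=s^{1/m}$
satisfies
\[
\dot v^2=(\kappa/m)^2(1-v^m).
\]
So $v$ is an elliptic function, and $s$ is classical.  This covers
$\{\frac12,\frac13,\frac16\}$ and $\{\frac12,\frac14,\frac14\}$.  When
$r_0=r_1$, the substitution $\tilde x=4x(1-x)$ turns $\dd\Phi$ into a
constant multiple of
$\tilde x^{r_0-1}(1-\tilde x)^{-1/2}\dd\tilde x$.  It therefore effects
the transformation
\begin{equation}
\label{eq:quadratic}
(r_0,r_0,r_\infty)\mapsto(r_0,\tfrac12,\tfrac12r_\infty).
\end{equation}
This takes each of the other two triples of (E) to
$\{\frac12,\frac13,\frac16\}$.

\subsection{Necessity}

Suppose that $G$ is classical and (A) fails.  Then $s$ is classical,
and it is linear if $G$ is.  Apply Proposition~\ref{prop:criterion}
to~(\ref{eq:second}).  As $\Phi''=-\rho\Phi'$, its conclusion can be
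written as
\begin{equation}
\label{eq:RPhi}
(R\Phi')'=a\Phi',\qquad
\omega:=\frac{\dd x}R=\frac{\dd\theta}{\sqrt{Q(\theta)}} .
\end{equation}
It must be shown that (C) or (R) holds, or else that $Q$ is cubic and
(E) holds.

\smallskip
\emph{Suppose first that $\Phi'$ is algebraic.}  In form (II) this
would force $\alpha'=0$, which is case~(A).  So the form is (I), and
the $r_i$ are rational.  If $a\ne0$, then $R\Phi'/a$ is an algebraic
antiderivative of~$\Phi'$.  If $a=0$, then $\dd\Phi=c\,\omega$ for a
constant $c\ne0$, and if also $Q=1$, then $c\theta$ is an algebraic
antiderivative.  In both situations (R) holds by
Lemma~\ref{lem:algebraic}.

There remains $\dd\Phi=c\,\omega$ with $Q\ne1$.  Let $q$ be the least
common denominator of the~$r_i$.  The compact Riemann surface $X$ of
$\Phi'$ is a cyclic cover of the $x$-line of degree~$q$.  It has an
automorphism that multiplies $\dd\Phi$ by a primitive $q$'th root of
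unity~$\zeta$.  Let $Y\to X$ be a finite cover on which $\theta$ and
$\sqrt{Q(\theta)}$ are meromorphic.  At a point of $Y$ with
ramification index $e$ over $i\in\{0,1,\infty\}$, the order of
$\dd\Phi$ is $er_i-1$.  There are no poles elsewhere.

If $Q=\theta^2$, then $\dd\Phi=\pm c\,\dd\theta/\theta$ has a pole, and
all its poles are simple.  So the $r_i$ are non-negative and one of
them is zero.  The residues of $\dd\Phi$ on $X$ lie in $c\,\QQ$, and
multiplication by $\zeta$ permutes them.  Hence $\zeta$ is rational and
$q\le2$.  The only possibilities are $\{0,0,1\}$, which is in case~(A),
and $\{0,\frac12,\frac12\}$, which is case~(C).

If $Q$ is cubic, then $\dd\Phi$ is the pullback to $Y$ of a holomorphic
differential on an elliptic curve.  So the $r_i$ are positive, which
implies $q\ge3$, and the periods of $\dd\Phi$ on $Y$ lie in a lattice.
Some positive multiple of each cycle on $X$ lifts to~$Y$.  The
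$\QQ$-span of the periods on $X$ therefore has dimension at most~$2$.
It is nonzero, because $\dd\Phi$ is holomorphic and nonzero, and it is
stable under~$\zeta$.  Hence $[\QQ(\zeta):\QQ]\le2$ and
$q\in\{3,4,6\}$.  The numbers $qr_i$ form a partition of $q$ into three
parts with no common factor.  These partitions are $1+1+1$, $2+1+1$,
$3+2+1$, and $4+1+1$, which is case~(E).

\smallskip
\emph{Suppose now that $\Phi'$ is transcendental.}  The homogeneous
equation $R'=\rho R$ has only the solutions $c/\Phi'$, so it has no
nonzero algebraic solution.  Hence $a\ne0$, and $R$ coincides with all
its conjugates, i.e., is rational.  By (\ref{eq:RPhi}) one can take
$\Phi=R\Phi'/a$.  Then $\dd\Phi/\Phi=a\,\omega$ is a nonzero rational
differential.  It has a pole, so $Q$ is not cubic.  If $Q=1$, all its
residues vanish.  If $Q=\theta^2$, all its poles are simple and the
ratio of any two of their residues is rational.

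In form (I), at least two of the $r_i$ are not rational, say $r_0$
and~$r_1$.  By ($*$) they are the residues of $\dd\Phi/\Phi$ at $0$
and~$1$.  So $Q=\theta^2$, and no residue is a nonzero integer.  Thus
$\Phi$ has no zeros or poles in $\CC\setminus\{0,1\}$, and
$\Phi=c\,x^{r_0}(1-x)^{r_1}$.  Differentiating gives
$c\,[r_0-(r_0+r_1)x]=1$.  Hence $r_\infty=1$, which is case~(A).

In form (II), $\alpha'\ne0$ because (A) fails.  Here
$\Phi=P(x)\,x^{-\alpha}\ee^{-\alpha'x}$ with $P$ rational, and
\[
\dd\Phi/\Phi=(P'/P-\alpha/x-\alpha')\,\dd x
\]
has a double pole at~$\infty$.  So $Q=1$ and the residues vanish, which
forces $P'/P=\alpha/x$.  Then $\Phi=c\,\ee^{-\alpha'x}$ and
$\alpha=-1$, which is again case~(A).

Thus $\Phi'$ cannot be transcendental, and parts (ii) and (iii) of
Theorem~\ref{thm:main} are proved.\qed

\section{Sporadic triangles}
\label{sec:radicals}

The EGF is explicit in cases (A) and~(C).  By part (ii), part (i) of
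Theorem~\ref{thm:main} needs to be proved only when (R) holds and (A)
fails.  After a permutation one can then assume that
\[
r_\infty=N\ge2,\qquad r_0=p_0/q\ \ge\ r_1=p_1/q,\qquad r_0+r_1=1-N,
\]
where $N$ is an integer and the fractions are in lowest terms.  If
$q=1$, one can also assume that $r_0\ge N$.  In all cases $r_1<0$ and
$r_0\notin\{0,1\}$.  Define the rational function
\[
\Psi(x)=[r_0\Phi(x)]^q=x^{p_0}(1-x)^{p_1}h(x)^q .
\]
Equation (\ref{eq:implicit}) becomes
\begin{equation}
\label{eq:Psi}
\Psi(s)=t^{p_0}(1-t)^{p_1}\,[h(t)+r_0z]^q .
\end{equation}
An algebraic function is representable by quadratures if and only if it
is representable by radicals, i.e., has a solvable monodromy group
\cite{Khovanskii}.  By (\ref{eq:Psi}), $\CC(z)$ is a radical extension
of $\CC(\Psi(s))$.  So $s$ is explicit if the monodromy group $M$ of
$\Psi$ is solvable, and otherwise it is not even representable by
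quadratures.  The proof of Theorem~\ref{thm:main} is therefore
completed by the following.

\begin{theorem}
\label{thm:solvable}
The group $M$ is solvable if and only if $(r_0,r_1,r_\infty)$ appears
in Table~{\rm\ref{tab:S}}, i.e., if and only if {\rm(B)} or {\rm(S)}
holds.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.25}
\begin{tabular}{llllc}
case & $(r_0,r_1,r_\infty)$ & $(\alpha,\alpha')$ & $h(x)$ & $\deg\Psi$\\
\hline
(B) & $(-\frac12,-\frac12,2)$ & $(\frac12,-1)$ & $1-2x$ & 2\\
\hline
(S) & $(2,-3,2)$ & $(-2,-1)$ & $1-\frac13x$ & 3\\
 & $(\frac12,-\frac32,2)$ & $(-\frac12,-1)$ & $1-\frac23x$ & 3\\
 & $(-\frac13,-\frac23,2)$ & $(\frac13,-1)$ & $1-\frac32x$ & 3\\
 & $(3,-4,2)$ & $(-3,-1)$ & $1-\frac14x$ & 4\\
 & $(\frac13,-\frac43,2)$ & $(-\frac13,-1)$ & $1-\frac34x$ & 4\\
 & $(-\frac14,-\frac34,2)$ & $(\frac14,-1)$ & $1-\frac43x$ & 4\\
 & $(-\frac12,-\frac32,3)$ & $(\frac12,-2)$ & $1-4x+\frac83x^2$ & 4\\
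 & $(-\frac32,-\frac32,4)$ & $(\frac32,-3)$ & $(1-2x)(1+8x-8x^2)$ & 6
\end{tabular}
\caption{The triples outside case (A) for which $s$ is expressible by
radicals, with $(\beta,\beta')=(1,-1)$.  The EGF is
$(s/t)^{g_0}[(1-s)/(1-t)]^{g_1}$, where $s$ is the root of
(\ref{eq:Psi}) that equals $t$ at $z=0$.  In the last row,
(\ref{eq:Psi}) is a cubic equation for $s(1-s)$.}
\label{tab:S}
\end{table}

The branching of $\Psi$ is as follows.  Since $r_1<0$, the exponent of
$\Phi$ at $1$ is~$r_1$, so $h(1)\ne0$.  The $N-1$ roots of $h$ are
simple, because $\Phi'$ does not vanish at them.  Thus $\Psi$ has order
$p_0$ at~$0$, order $p_1$ at~$1$, and order $q$ at each root of~$h$.
Its degree is
\begin{equation}
\label{eq:degree}
d=q(N-1)+\max(p_0,0)\ \ge\ 2N-2 .
\end{equation}
The value $c=\Psi(\infty)$ is finite and nonzero.  It is taken at
$\infty$ with multiplicity~$N$, since $\dd\Phi$ has exponent $N-1$
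there.  As $\Psi'$ is a constant multiple of $\Phi^{q-1}\Phi'$, there
are no other critical points.  So $\Psi$ is branched only over
$0,\infty,c$, and the monodromy around $c$ is an $N$-cycle with $d-N$
fixed points.

\begin{lemma}
\label{lem:primitive}
If $r_0\ne r_1$, then $M$ is primitive.
\end{lemma}

\begin{proof}
If $M$ is imprimitive, then $\Psi=\Psi_1\circ\Psi_2$ with both degrees
at least~$2$.  Suppose that $\Psi_1$ is unbranched over~$c$.  It is
then branched only over $0$ and~$\infty$, so it is a power of a
M\"obius transformation.  Its degree divides both $p_0$ and~$q$, which
is impossible.

So $\Psi_1$ has a critical point over~$c$.  Every preimage of this
point under $\Psi_2$ is a critical point of $\Psi$ over~$c$, and must
be~$\infty$.  One can therefore take $\Psi_2$ to be a polynomial, with
$\Psi_2(1)=0$.  Its roots are poles of~$\Psi$, so up to a constant
factor $\Psi_2=x^m(1-x)^n$, with $m\ge0$ and $n\ge1$.

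If $m=0$, then $\Psi$ is invariant under a nontrivial rotation
about~$1$.  But its order at $0$ is $p_0\notin\{0,q\}$, and its order
at any point of $\CC\setminus\{0,1\}$ is $0$ or~$q$.  Hence $m\ge1$.

The only critical point of $\Psi_2$ in $\CC\setminus\{0,1\}$ is then
the simple one $x^*=m/(m+n)$.  It is critical for~$\Psi$, so it is a
root of~$h$, and $\Psi_1$ vanishes to order $q/2$ at $\Psi_2(x^*)$.  If
$m+n\ge3$, the fiber of $\Psi_2$ through $x^*$ contains a noncritical
point of $\CC\setminus\{0,1\}$.  There $\Psi$ would vanish to order
$q/2$, which is impossible.  Thus $m=n=1$, and $p_0=p_1$.
\end{proof}

\begin{lemma}
\label{lem:four}
If $M$ is primitive and solvable, then $d\le4$.
\end{lemma}

\begin{proof}
A primitive solvable group acts by affine transformations on a finite
vector space, which here has $d$ elements.  Let $\sigma\in M$ be the
$N$-cycle, and let $f=d-N$.  If $f\le1$, then (\ref{eq:degree}) gives
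$N\le3$ and $d\le4$.

If $f\ge2$, take a fixed point of $\sigma$ as the origin.  The kernel
of $\sigma-1$ is a proper subspace with $f$ elements, so $f\le d/2$.
Each orbit of $\sigma$ lies in a coset of the image of $\sigma-1$,
which has $d/f$ elements.  Hence $d/2\le d-f\le d/f$.  This forces
$f=2$ and $d\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:solvable}}]
Groups of degree at most $4$ are solvable.  By (\ref{eq:degree}), the
triples with $d\le4$ are the following.
\begin{itemize}
\item If $q=1$, then $(N,r_0)$ is $(2,2)$ or $(2,3)$.
\item If $q\ge2$ and $r_0>0$, then $N=2$ and $r_0$ is $\frac12$
or~$\frac13$.
\item If $r_0<0$, then $(N,q)$ is $(2,2)$, $(2,3)$, $(2,4)$, or
$(3,2)$, and each of these determines~$r_0$.
\end{itemize}
These are the first eight rows of the table.  By the two lemmas, any
other triple with $M$ solvable has $r_0=r_1=(1-N)/2$, where $N\ge4$ is
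even.

For such a triple, (\ref{eq:quadratic}) gives
$\Psi(x)=\tilde\Psi(4x(1-x))$.  Up to a constant factor and the
substitution $\tilde x\mapsto1-\tilde x$, the function $\tilde\Psi$ is
the one that belongs to $(\frac12,r_0,\frac12N)$.  Its degree is $N-1$.
The group $M$ is solvable if and only if the group of $\tilde\Psi$ is,
and by the lemmas this happens if and only if $N-1\le4$.  So $N=4$,
which is the last row.
\end{proof}

\section{D-finite and algebraic triangles}
\label{sec:dfinite}

For fixed $t$, the EGF is D-finite in $z$ exactly when the sequence
$G_n(t)$ satisfies a linear recurrence with coefficients polynomial
in~$n$.  This property, unlike those of Theorem~\ref{thm:main}, can
depend on $\gamma$ and~$\gamma'$.

\begin{theorem}
\label{thm:dfinite}
Assume {\rm(\ref{eq:standing})}.  The EGF is D-finite in $z$ if and
only if the triangle is equivalent to one that satisfies one of the
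following:
\begin{enumerate}
\item[{\rm(a)}] case {\rm(R)} holds;
\item[{\rm(b)}] $\alpha'=\beta'=0$ and $\alpha/\beta\in\QQ\setminus\{0\}$;
\item[{\rm(c)}] $\alpha'=0$, and $\gamma'+j\beta'=0$ for some $j\in\NN$;
\item[{\rm(d)}] $(r_0,r_1,r_\infty)=(\frac12,\frac12,0)$ and
$2g_0,2g_1\in\NN$.
\end{enumerate}
It is algebraic in $z$ if and only if the triangle is equivalent to one
that satisfies one of the following:
\begin{enumerate}
\item[{\rm(e)}] case {\rm(R)} holds and $g_0,g_1\in\QQ$;
\item[{\rm(f)}] $\alpha'=\gamma'=0$, $\alpha\ne0$, and
$\gamma/\alpha\in\QQ$.
\end{enumerate}
The same conditions characterize D-finiteness, resp.\ algebraicity, in
$t$ and $z$ jointly.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:algebraic}, $s$ is algebraic exactly when (a) or (b)
holds up to equivalence.  In that event $u=\dot s/\cB(s)$ lies in the
finite extension $\CC(z,s)$ of $\CC(z)$.  By (\ref{eq:nth}), all
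derivatives of $G$ lie in $G\cdot\CC(z,s)$, so $G$ is D-finite.

Let $s$ be transcendental.  A D-finite function is linear, so by
Theorem~\ref{thm:main} only cases (A) and (C) need be examined.  In
case (A), assume that $\alpha'=0$, so that $u=(1-\alpha z)^{-1}$.  By
(\ref{eq:nth}), $G$ is D-finite if and only if the $G_n(s)$ span a
finite-dimensional space over $\CC(z)$.  As $s$ is transcendental, this
means that the degrees of the $G_n$ are bounded.  If
$\gamma'+j\beta'=0$, then (\ref{eq:gkp}) shows that $\genvert nk=0$ for
all $k>j$.  If there is no such $j\in\NN$, then
$\genvert nn=\prod_{j<n}(\gamma'+j\beta')$ never vanishes.  This
gives~(c).

In case (C), if $2g_0,2g_1\in\NN$, then (\ref{eq:C}) is an exponential
polynomial and is D-finite.  Otherwise it is singular at infinitely
many points, namely the zeros of the sine or of the cosine, and it is
not D-finite.  This gives~(d).

Next, if $\alpha'=\gamma'=0$, then $G$ equals
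$(1-\alpha z)^{-\gamma/\alpha}$ or $\ee^{\gamma z}$, and it is
algebraic exactly under~(f).  If the triangle is not equivalent to one
of this kind and $G$ is algebraic, then $s$ is algebraic by
Lemma~\ref{lem:recover}.  By (\ref{eq:implicit}), $F$ is algebraic too.
In form (II) these two facts would force $\alpha'=\gamma'=0$.  In form
(I) they amount to~(e), which is clearly sufficient.

Finally, consider a differential or algebraic equation for $G$ over
$\CC[z]$, of bounded order and degree.  It is a linear dependence among
finitely many power series in~$z$, whose coefficients are polynomials
in~$t$.  If such an equation exists for every $t$ with $\cB(t)\ne0$,
then by countability one bound serves for infinitely many~$t$.  The
relevant minors then vanish identically, and there is an equation over
$\CC(t)$.  Conversely, an equation over $\CC(t)$ specializes for all
but finitely many~$t$.  Derivatives with respect to $t$ impose no
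further condition, because
$\cB\,\partial_tG=(1-\cA z)\,\partial_zG-\cC G$.
\end{proof}

\section{Formulas for triangle elements}
\label{sec:elements}

The \emph{rank} of a formula is the number of nested summations in it,
the summand being composed of factorials and powers.  Maier gave a
rank-$1$ formula for the generalized Eulerian numbers, which have
$r_1=1$ \cite[Theorem~4.8]{Maier}.  In case (B) he found formulas only
under restrictions on $\gamma,\gamma'$.  For general parameters, there
are residue formulas for the row polynomials \cite[\S4]{Barbero}, and
lattice-path sums whose rank grows with $n$ or~$k$ \cite{AR}.  The
following application of Lagrange inversion gives formulas of fixed
rank throughout case (R), for all $\gamma,\gamma'$.

\begin{theorem}
\label{thm:elements}
Let $(\beta,\beta')=(1,-1)$ and $r_0\notin-\NN$.  Let $h$ be as in
{\rm(\ref{eq:h})}, and put $\lambda_j=(g_0+j)/r_0$.  Then
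\begin{multline}
\label{eq:elements}
\genvert nk=\sum_{j=0}^k(g_0+j)^{\underline n,r_0}\;
[x^j]\Bigl\{(1-x)^{g_1-1-r_1\lambda_j}h(x)^{-\lambda_j-1}\Bigr\}\\
\times[x^{k-j}]\Bigl\{(1-x)^{r_1\lambda_j-g_1}h(x)^{\lambda_j-n}\Bigr\}.
\end{multline}
\end{theorem}

\begin{proof}
The function $y(x)=x\,[(1-x)^{r_1}h(x)]^{1/r_0}$ is a local coordinate
at $x=0$.  It satisfies $y^{r_0}=r_0\Phi$, so that
$\dd y/y=\dd x/[x(1-x)h]$.  Expand $F=\sum_{j\ge0}c_j\,y^{g_0+j}$.  The
coefficient $c_j$ is the residue at $0$ of $Fy^{-g_0-j}\,\dd y/y$,
which is the first extracted coefficient in~(\ref{eq:elements}).

By (\ref{eq:implicit}), $y(s)^{r_0}=y(t)^{r_0}[1+r_0z/h(t)]$.  Hence
for small $t\ne0$ and small~$z$,
\[
G(t,z)=\sum_{j=0}^\infty c_j\,t^j(1-t)^{r_1\lambda_j-g_1}
h(t)^{\lambda_j}\,[1+r_0z/h(t)]^{\lambda_j}.
\]
Extracting the coefficient of $t^kz^n/n!$ gives (\ref{eq:elements}).
\end{proof}

\begin{corollary}
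If $r_0\notin-\NN$, and $r_1$ or $r_\infty$ is a positive integer~$N$,
then $\genvert nk$ has a formula of rank at most $2N-1$.  Every
case-{\rm(R)} triangle, or its reflection, satisfies this hypothesis
for some~$N$.
\end{corollary}

\begin{proof}
Scale so that $(\beta,\beta')=(1,-1)$.  If $r_\infty=N$, then $h$ is a
polynomial of degree $N-1$.  If $r_1=N$, then by Euler's transformation
$h=(1-x)^{-N}\,{}_2F_1(1-N,r_0;\,1+r_0;\,x)$, in which the last factor
is such a polynomial.  Split the polynomial into linear factors.  Each
extracted coefficient in (\ref{eq:elements}) becomes an $(N-1)$-fold
sum of products of binomial coefficients and powers.

In case (R), at most one $r_i$ lies in $-\NN$, and reflection
interchanges $r_0$ and~$r_\infty$.  If two of the $r_i$ are positive
integers, one can arrange that $r_0$ is one of them.  Otherwise one can
arrange that $r_0$ is not an integer.
\end{proof}

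When $r_1=1$ one has $h=(1-x)^{-1}$, and (\ref{eq:elements}) reduces to
Maier's formula.  The choice $N=2$ gives formulas of rank at most $3$
for all generalized Narayana triangles, and for six of the eight
sporadic cases.  It is not claimed that these ranks are minimal.

\end{document}
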